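# The capacity regions of Gaussian interference channels with source or destination cooperation, to within a constant gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to within a constant gap, the whole capacity region of the two-user Gaussian interference channel with in-band cooperation between the sources, and of the channel with in-band cooperation between the destinations. With single antennas the gaps are 9 and 16 bits per user, for all channel gains. With multiple antennas they depend only on the number of antennas. One explicit polyhedron approximates both regions, so the two channels are reciprocal up to a constant.

## 1. The problems

Throughout, $\{i,j\}=\{1,2\}$ and logarithms are base 2. Every node has at most $d$ antennas, and we pad all channel matrices with zeros to size $d\times d$. A signal is an array with one column per channel use. An array is *standard* if its entries are i.i.d. $\mathcal{CN}(0,1)$. All channel noises are independent and standard.

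Source $i$ has a message $W_i$ for destination $i$. The messages are independent and uniform. Every transmitting node has average power at most 1.

**Source cooperation (SC).** The channel is
$$Y_i=H_{ii}X_i+H_{ij}X_j+Z_i,\qquad T_i=G_iX_i+N_i .$$
Destination $i$ observes $Y_i$. Source $j$ overhears $T_i$, so its input at time $\ell$ is a function of $(W_j,T_i^{\ell-1})$.

**Destination cooperation (DC).** Reversing all links gives
$$Y_i=H_{ii}^*X_i+H_{ji}^*X_j+G_i^*U_j+Z_i .$$
Here $X_i$ is a function of $W_i$. Destination $j$ transmits $U_j$, whose $\ell$-th column is a function of $Y_j^{\ell-1}$.

Denote the capacity regions by $\mathcal C_{\rm SC}$ and $\mathcal C_{\rm DC}$.

### Best previous results

Høst-Madsen [2] gave bounds for both models. Prabhakaran and Viswanath treated single antennas with cooperation links of equal strength. They found the **sum** capacity to within 19 bits for SC ([3], as quoted in [8]) and 43 bits for DC [4]. They also showed that the two sum capacities agree up to a constant.

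Yang and Tuninetti gave a general inner bound for SC [5], and a 2-bit result for symmetric channels with strong cooperation [6]. For one-way, single-antenna SC, Cardone et al. approximated the region in several interference regimes [7] and for symmetric channels [8]. They left the general asymmetric case open.

Whole regions have been approximated in other models: no cooperation [13–15], noiseless out-of-band conferencing [9–11], and noisy output feedback [12]. To my knowledge, no constant-gap approximation of $\mathcal C_{\rm SC}$ or $\mathcal C_{\rm DC}$ was known for general gains, even with single antennas.

### Method and credit

The starting point is the idea used by Quintero, Perlaza and Gorce [1] for noisy feedback. One sorts a transmitter's signal levels by who can hear them, assigns a message part to each class, and matches the classes in the converse. In [1] the other source hears only part of what the other destination hears, so there are three classes. Here the two listeners are not ordered, and there are four.

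We measure the class sizes of an *arbitrary* code by two entropies per user. We then show that these numbers satisfy the same inequalities as the coding scheme. This avoids all case analysis over channel gains.

Several ingredients are borrowed. Four-part splitting appears in [3,5,9], and noise-level precoding in [13–15]. Matching inner and outer bounds term by term follows [14], and a coarsened output is used as a genie in [9]. The DC scheme uses random lattices [16,17], dithers [18], conditioning on a hash [19], and anticausal precoding in the spirit of [4].

## 2. The result

Let $H_i=[H_{i1}\ H_{i2}]$. Let $E_1,E_2$ be the coordinate embeddings $\mathbb C^d\to\mathbb C^{2d}$, so that $H_iE_j=H_{ij}$. Write
$$C(M_1,\dots,M_r)=\log\det\Big(I+\sum_a M_aM_a^*\Big).$$
Define the contractions
$$A_i^s=(I+G_i^*G_i)^{-1/2},\qquad A_i^k=(I+H_{ji}^*H_{ji})^{-1/2},$$
$$A_i^p=(I+G_i^*G_i+H_{ji}^*H_{ji})^{-1/2},\qquad A_i^v=(I+H_j^*H_j)^{-1/2}.$$
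In SC, the first three hide a signal of source $i$ below the noise at source $j$, at destination $j$, and at both, respectively. The fourth hides a jointly transmitted signal from destination $j$. Put
$$P_i=H_{ii}A_i^p,\quad V_i=H_iA_i^v,\quad S_i=H_{ii}A_i^s,\quad J_i=H_{ij}A_j^s,\quad K_i=G_iA_i^k,$$
$$m_i=C(H_i),\quad c_i=C(G_i),\quad k_i=C(K_i),\quad f_i(\alpha,\beta,\gamma)=C(P_i,\alpha V_i,\beta S_i,\gamma J_i).$$
Note that $k_i\le c_i$.

**Definition.** $\mathcal R$ is the set of $(R_1,R_2)\in\mathbb R^2$ for which there exist $s_1,s_2,t_1,t_2\ge0$ such that, for both $i$ and all $\alpha,\beta,\gamma\in\{0,1\}$,
$$R_i+t_j\le m_i, \tag{1}$$
$$R_i+\gamma s_j\le f_i(\alpha,\beta,\gamma)+\psi_i(\alpha,\beta), \tag{2}$$
where
$$\psi_i(0,0)=\min\{c_i+s_i,\ k_i+t_i\},\quad \psi_i(0,1)=c_i,\quad \psi_i(1,0)=t_i,\quad \psi_i(1,1)=t_i-s_i .$$
Negative coordinates are allowed in $\mathcal R$. Membership is a linear feasibility problem in four unknowns.

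**Theorem.** For all channel matrices:

1. If $(R_1,R_2)\in\mathcal C_{\rm SC}$, then $(R_i-d\log9)_{i=1,2}\in\mathcal R$.
2. If $(R_1,R_2)\in\mathcal R$, then $\big((R_i-d\log(53d^2))^+\big)_{i=1,2}\in\mathcal C_{\rm SC}$.
3. If $(R_1,R_2)\in\mathcal C_{\rm DC}$, then $(R_i-4d)_{i=1,2}\in\mathcal R$.
4. If $(R_1,R_2)\in\mathcal R$, then $\big((R_i-d\log(2400d^2))^+\big)_{i=1,2}\in\mathcal C_{\rm DC}$.

Adding the constants gives the following.

**Corollary.** The regions $\mathcal C_{\rm SC}$ and $\mathcal C_{\rm DC}$ are determined to within $d(9+2\log d)$ and $d(16+2\log d)$ bits per user, respectively. They are within $d(15+2\log d)$ bits per user of each other.

For $d=1$ the resulting sum-capacity gaps are 18 and 32 bits. These improve on 19 and 43, and do not require equal cooperation links.

## 3. Two lemmas

We measure volume in $\mathbb C$ by Lebesgue measure divided by $\pi e$, so a standard array has differential entropy $h=0$. For an array with $n$ columns, put $\operatorname{Cov}X=\frac1n\mathbb E XX^*$. The power constraint gives $\operatorname{Cov}\preceq I$ for one node's input, and $\operatorname{Cov}\preceq2I$ for two inputs stacked together.

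We use the identity
$$\log\det\big(I+M^*(I+LL^*)^{-1}M\big)=C(L,M)-C(L) \tag{3}$$
and its consequence
$$-\log\det (A_i^p)^2=c_i+C(J_j)=k_i+C(H_{ji}). \tag{4}$$

**Lemma 1.** Let $\mathcal A$ be any side information.

(a) If each column $\hat Y_\ell$ is a function of $(\mathcal A,Y^{\ell-1})$ and $\operatorname{Cov}(Y-\hat Y)\preceq\Sigma$, then $h(Y|\mathcal A)\le n\log\det\Sigma$.

(b) Suppose $Y$ has $q$ rows, $F$ has full column rank, $O$ is a function of $\mathcal A$, and $\operatorname{Cov}(FY-O)\preceq\kappa I$. Then $h(Y|\mathcal A)\le n(q\log\kappa-\log\det F^*F)$.

(c) Suppose $\operatorname{Cov}X\preceq\kappa I$ with $\kappa\ge1$, and $N$ is standard with $N_\ell$ independent of $X_\ell$. Then a columnwise linear estimate of $X$ from $LX+N$ has error $\operatorname{Cov}\preceq\kappa(I+L^*L)^{-1}$.

(d) If $Y_\ell=Y'_\ell+N_\ell$, with $N_\ell$ standard and independent of $(Y'_\ell,Y^{\ell-1},\mathcal A)$, then $h(Y|\mathcal A)\ge0$.

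*Proof.* Part (a) follows from the chain rule, the Gaussian maximum-entropy bound and concavity of $\log\det$. For (b), apply (a) with $\hat Y=(F^*F)^{-1}F^*O$. For (c), the estimate $(I+L^*L)^{-1}L^*(LX+N)$ has error $(I+L^*L)^{-1}(X-L^*N)$. For (d), use the chain rule and condition on $Y'_\ell$. ∎

The next lemma converts a point of $\mathcal R$ into layer rates for both schemes.

**Lemma 2.** Let $(R_1,R_2)\in\mathcal R$ and $\tau\ge0$. There exist $u_i,v_i,\sigma_i\ge0$ such that, for both $i$ and all $\alpha,\beta,\gamma$,
$$v_i\le(k_i-\tau)^+,\qquad u_i+v_i\le(c_i-\tau)^+, \tag{5}$$
$$R_i+u_j+\sigma_j\le m_i, \tag{6}$$
$$R_i+\gamma\sigma_j\le f_i(\alpha,\beta,\gamma)+u_i+(1-\alpha)v_i+(1-\beta)\sigma_i+\tau. \tag{7}$$
The final $\tau$ in (7) can be omitted when $\alpha=1$ and $v_i>0$.

*Proof.* First let $\tau=0$. Dropping the index $i$, set
$$\sigma=\min\{s,(t+k-c)^+\},\qquad u=\min\{t-\sigma,c\},\qquad v=\min\{k,c-u\}.$$
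These are nonnegative because $k\le c$, and (5) holds. Considering the two signs of $t+k-c$ gives
$$u+v=\min\{c,t+k\},\qquad u+v+\sigma=\psi(0,0),\qquad u+\sigma=\min\{t,c+\sigma\}.$$
The last identity and (1) give (6).

Fix $\gamma$ and let $e(\alpha,\beta)=R_i+\gamma\sigma_j-f_i(\alpha,\beta,\gamma)$. Then $e\le\psi$, and $e$ is nonincreasing in each argument. Hence
$$e(0,0)\le u+v+\sigma,\qquad e(0,1)\le\min\{c,\psi(0,0)\}\le u+v,$$
$$e(1,0)\le\min\{t,\psi(0,0)\}\le u+\sigma,\qquad e(1,1)\le\min\{t-s,c\}\le u .$$
This is (7).

For general $\tau$, replace $v$ by $v'=(v-\tau)^+$ and $u$ by $u'=(u+v-\tau)^+-v'$. Then $0\le u'\le u$. Each of $u$ and $u+v$ drops by at most $\tau$, and $u'=u$ if $v'>0$. ∎

## 4. Source cooperation: converse

Consider a sequence of length-$n$ codes with vanishing error probability. Let $X$ be the stack of $X_1,X_2$. Define
$$nt_i=h(Y_j|W_j),\qquad ns_i=h(Y_j|T_i,W_j).$$
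These numbers are bounded in $n$. They are nonnegative by Lemma 1(d), since no source observes $Z_j$.

Fano's inequality gives
$$nR_i-o(n)\le h(Y_i)-h(Y_i|W_i)\le n(m_i+d-t_j).$$
This is (1) with slack $d$.

Clearly $h(T_i|W_j)\le nc_i$. Also, $(Y_j,W_j,T_i^{\ell-1})$ determines column $\ell$ of $H_{ji}X_i+Z_j$. So Lemma 1(a,c) gives $h(T_i|Y_j,W_j)\le nk_i$. Therefore
$$h(T_i,Y_j|W_j)\le n\psi_i(0,0),\qquad I(T_i;Y_j|W_j)=n(t_i-s_i). \tag{8}$$

**A coarsened output.** Fix $i,\alpha,\beta,\gamma$ and put
$$\Sigma=I+P_iP_i^*+\alpha V_iV_i^*+\beta S_iS_i^*+\gamma J_iJ_i^* .$$
Let $\tilde Y=Y_i+\tilde Z$, where $\tilde Z$ is independent of everything else and has i.i.d. $\mathcal{CN}(0,2\Sigma)$ columns. Then $h(\tilde Z)=n(f_i+d)$, where $f_i=f_i(\alpha,\beta,\gamma)$.

For a collection $\mathcal A$ of variables of the code, define
$$\lambda(\mathcal A)=I(Y_i;\tilde Y|\mathcal A)=h(\tilde Y|\mathcal A)-h(\tilde Z).$$
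By data processing, $I(\mathcal A';\tilde Y|\mathcal A)\le\lambda(\mathcal A)$ for any other such collection $\mathcal A'$. If $\mathcal A$ yields an estimate of $Y_i$ with error $\operatorname{Cov}\preceq\kappa\Sigma$, then Lemma 1(a) gives $\lambda(\mathcal A)\le nd\log(1+\kappa/2)$.

The pair $(W_j,T_i)$ determines $X_j$, and $(W_i,T_j)$ determines $X_i$. Lemma 1(c) thus gives the following bounds.

| $\mathcal A$ | Error Cov at most | $\lambda(\mathcal A)$ at most | Valid when |
|---|---|---|---|
| $W_i,X$ | $I$ | $nd\log\frac32$ | always |
| $W_i,T_j$ | $I+J_iJ_i^*$ | $nd\log\frac32$ | $\gamma=1$ |
| $W_j,T_i,Y_j$ | $I+P_iP_i^*$ | $nd\log\frac32$ | always |
| $W_j,T_i$ | $I+S_iS_i^*$ | $nd\log\frac32$ | $\beta=1$ |
| $W_j,Y_j$ | $I+2V_iV_i^*$ | $nd$ | $\alpha=1$ |

By Fano's inequality and independence of the messages,
$$nR_i-o(n)\le I(W_i;Y_i|\tilde Y)+I(W_i;\tilde Y|W_j). \tag{9}$$

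**First term of (9).** Take $\mathcal B=(W_i,T_j)$ if $\gamma=1$, and $\mathcal B=(W_i,X)$ otherwise. Then $h(Y_i|\mathcal B)=n\gamma s_j$. Since $h(Y_i|\tilde Y)\le h(\tilde Z)$,
$$\begin{aligned}I(W_i;Y_i|\tilde Y)&\le h(\tilde Z)-h(Y_i|\tilde Y,\mathcal B)\\&=h(\tilde Z)-h(Y_i|\mathcal B)+\lambda(\mathcal B)\le n(f_i-\gamma s_j+d\log3).\end{aligned}$$

**Second term of (9).** For $(\alpha,\beta)=(0,0),(0,1),(1,0)$, take $\mathcal A=(T_i,Y_j)$, $T_i$, $Y_j$, respectively. Then $h(\mathcal A|W_j)\le n\psi_i(\alpha,\beta)$. Also $h(\mathcal A|W_1,W_2)\ge0$ by Lemma 1(d). Hence
$$I(W_i;\tilde Y|W_j)\le I(W_i;\mathcal A|W_j)+\lambda(W_j,\mathcal A)\le n\psi_i(\alpha,\beta)+nd .$$
For $(\alpha,\beta)=(1,1)$, we use (8):
$$\begin{aligned}I(W_i;\tilde Y|W_j)&\le I(T_i;\tilde Y|W_j)+\lambda(W_j,T_i)\\&\le I(T_i;Y_j|W_j)+\lambda(W_j,Y_j)+\lambda(W_j,T_i)\\&\le n\psi_i(1,1)+nd\log3 .\end{aligned}$$

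Thus (2) holds with slack $d\log9+o(1)$. Passing to a subsequence on which all $s_i,t_i$ converge proves part 1. ∎

## 5. Source cooperation: achievability

Apply Lemma 2 with $\tau=d\log(7d)+\epsilon$, where $0<\epsilon<d\log(53/52.5)$. Put $R_i'=R_i-d\log(53d^2)$. If $R_i'\le0$, user $i$ has a single message and destination $i$ does not decode. Nothing else changes in that case.

**Labels.** Use blocks $b=0,\dots,B$ of length $n$. User $i$ has messages $w_i(1),\dots,w_i(B)$ of rate $(R_i')^+$. The messages $w_i(0)$ and $w_i(B+1)$ are fixed and known.

Give every possible message three independent uniform labels $\mathsf u_i,\mathsf v_i,\mathsf s_i$, from sets of sizes $\lceil2^{nu_i}\rceil,\lceil2^{nv_i}\rceil,\lceil2^{n\sigma_i}\rceil$. Within a block, plain labels refer to the current message and a superscript $+$ refers to the next one. Put $\omega=(\mathsf u_1,\mathsf u_2)$.

**Encoding.** For each block, draw independent standard codewords with the indices shown below. The sources send
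$$\begin{aligned}X={}&\frac1{\sqrt{16d}}\Big(x^0(\omega)+\sum_iA_i^vx_i^v(\omega,\mathsf v_i)\Big)\\&+\frac1{\sqrt{5d}}\sum_iE_i\Big(x_i^u(\mathsf u_i^+)+A_i^kx_i^k(\mathsf u_i^+,\mathsf v_i^+)+A_i^sx_i^s(\omega,\mathsf s_i)+A_i^px_i^p(\omega,w_i)\Big).\end{aligned}$$
This requires each source to have learned the other's labels $\mathsf u,\mathsf v$ in the previous block.

Each source has expected power at most $3/16+4/5<1$. A block of energy above $n$ is replaced by zero, an event of vanishing probability. As usual, we bound the probability of a first error by analysing each decoding step with the true values of all earlier decisions supplied.

We use joint-typicality decoding and the packing lemma [20] in the following form. Consider a class of wrong candidates whose codewords differ from the true ones in a fixed set of layers. The class causes vanishing error if the exponent of its expected size is below the mutual information of those layers given the other decoded layers. Suppose those layers arrive through matrices $M_1,\dots,M_r$, each with power factor at least $a$, in independent Gaussian noise of covariance at most $\nu I$, where $\nu\ge a$. Then this mutual information is at least
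$$C(M_1,\dots,M_r)-d\log(\nu/a). \tag{10}$$

**Decoding at source $j$.** It removes the contribution of the first line of $X$ from $T_i$. It treats $x_i^s$ and $x_i^p$ as noise, so $\nu=7/5$.

By (10), candidates with only $\mathsf v_i^+$ wrong are harmless if $v_i<k_i-d\log(7d)$. Candidates with $\mathsf u_i^+$ wrong are harmless if $u_i+v_i<c_i-d\log(7d)$. By (5), each condition either holds or concerns an empty class. So source $j$ learns $(\mathsf u_i^+,\mathsf v_i^+)$.

**Decoding at destination $i$.** It decodes backwards, so it knows $w_i^+$ and $\mathsf u_j^+$. It removes $x_i^u,x_i^k,x_j^u$. The codewords $x_j^v,x_j^k,x_j^p$ arrive through contractions and are treated as noise, so we may take $\nu=3/2$.

The remaining codewords $x^0,x_i^v,x_i^s,x_i^p,x_j^s$ arrive through $H_i,V_i,S_i,P_i,J_i$, respectively. The decoder searches over $(w_i,\mathsf u_j,\mathsf s_j)$ and needs only $(w_i,\mathsf u_j)$ to be correct. There are two kinds of wrong candidate.

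*Wrong $\omega$.* All five codewords differ from the true ones. By (6), the class has exponent at most $R_i'+u_j+\sigma_j<m_i-d\log(24d)$. This suffices by (10).

*Correct $\omega$, wrong $w_i$.* Let $\alpha,\beta,\gamma$ indicate whether $\mathsf v_i,\mathsf s_i,\mathsf s_j$, respectively, are wrong. Since the labels are independent and uniform, the expected class size has exponent at most
$$R_i'-u_i-(1-\alpha)v_i-(1-\beta)\sigma_i+\gamma\sigma_j .$$
If $\alpha=0$, then (7) makes this less than $f_i(0,\beta,\gamma)-d\log(7.5d)$. If $\alpha=1$, the class is empty unless $v_i>0$. In that case the sharper form of (7) makes the exponent less than $f_i(1,\beta,\gamma)-d\log(24d)$. Both bounds suffice by (10).

Letting $n\to\infty$ and then $B\to\infty$ proves part 2. ∎

## 6. Destination cooperation: converse

Let $Z$ be the stack of $Z_1,Z_2$, and put
$$Y^0=H_1^*X_1+H_2^*X_2+Z .$$
At each time, $Y^0$ and $(Y_1,Y_2)$ differ by a function of the past, and their pasts determine each other. Hence $W_i$ can be decoded from $Y^0$, and $h(Y_1,Y_2|W_i)=h(Y^0|W_i)$.

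For $M\in\{P,V,S,J\}$, introduce a virtual observation
$$\mathbf M_i=M_i^*X_i+\text{new independent standard noise}.$$
Define $t_i,s_i$ by
$$h(Y^0|W_i)=n(m_j-t_i),\qquad h(\mathbf J_j)=n\big(C(J_j)-s_i\big). \tag{11}$$
They are nonnegative and bounded by Lemma 1(a,d). Inequality (1) follows from
$$nR_i-o(n)\le I(W_i;Y^0|W_j)=n(m_i-t_j).$$

Let $\mathbf O$ consist of $\mathbf P_i$, together with $\mathbf V_i$ if $\alpha=1$ and $\mathbf S_i$ if $\beta=1$. Then $I(W_i;\mathbf O)\le nf_i(\alpha,\beta,0)$. By Lemma 1(a,c) and (3), we also have
$$I(W_i;\mathbf O)\le h(\mathbf J_i)+h(\mathbf O|\mathbf J_i)\le n\big(f_i(\alpha,\beta,1)-s_j\big).$$
Since $nR_i\le I(W_i;\mathbf O)+H(W_i|\mathbf O)+o(n)$, it remains to prove
$$H(W_i|\mathbf O)\le n\big(\psi_i(\alpha,\beta)+4d\big)+o(n). \tag{12}$$
There are five bounds to check. We omit the $o(n)$ terms from Fano's inequality.

**(i) The bound $t_i$, for $(\alpha,\beta)=(1,0)$.** We have $\operatorname{Cov}(A_i^vY^0-\mathbf V_i)\preceq2I$. Lemma 1(b) gives $h(Y^0|\mathbf V_i)\le n(m_j+2d)$. Hence
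$$H(W_i|\mathbf V_i)\le h(Y^0|\mathbf V_i)-h(Y^0|W_i)\le n(t_i+2d).$$

**(ii) The bound $t_i-s_i$, for $(1,1)$.** Let $F$ be the stack of $A_i^v$ and $A_i^sE_i^*$. Let $O$ be the stack of $\mathbf V_i$ and $\mathbf S_i+\mathbf J_j$. Then $FY^0-O$ is the sum of two independent parts:

- the stack of $A_i^v(H_j^*X_j+Z)$ and $A_i^sZ_i$;
- the negated virtual noises.

Each part has $\operatorname{Cov}\preceq2I$. Moreover,
$$\log\det F^*F=-m_j+\log\det\big(I+A_i^s(I+H_{ji}^*H_{ji})A_i^s\big)\ge-m_j+C(J_j).$$
Lemma 1(b), with $q=2d$ and $\kappa=4$, gives
$$h(Y^0|\mathbf V_i,\mathbf S_i,\mathbf J_j)\le n\big(m_j-C(J_j)+4d\big).$$
On the other hand, $h(Y^0|W_i,\mathbf J_j)\ge h(Y^0|W_i)-h(\mathbf J_j)$, because $h(\mathbf J_j|Y^0,W_i)\ge0$. Since $\mathbf J_j$ is independent of $(W_i,\mathbf V_i,\mathbf S_i)$, (11) yields
$$H(W_i|\mathbf V_i,\mathbf S_i)\le I(W_i;Y^0|\mathbf V_i,\mathbf S_i,\mathbf J_j)\le n(t_i-s_i+4d).$$

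**(iii) The bound $c_i$, for $(0,1)$.** Put $\mathbf L=\mathbf S_i+J_j^*X_j$. Then $A_i^sY_i-\mathbf L$ is $A_i^s(G_i^*U_j+Z_i)$ minus a virtual noise, so it has $\operatorname{Cov}\preceq2I$. By Lemma 1(b,d),
$$H(W_i|\mathbf L)\le I(W_i;Y_i|\mathbf L)\le n(c_i+d). \tag{13}$$
Finally, $H(W_i|\mathbf S_i)=H(W_i|\mathbf S_i,W_j)\le H(W_i|\mathbf L)$.

**(iv) The bound $c_i+s_i$, for $(0,0)$.** Take $F=A_i^p(A_i^s)^{-1}$. Since $F(J_j^*J_j+I)F^*=I$, we have $\operatorname{Cov}(F\mathbf L-\mathbf P_i)\preceq2I$. Lemma 1(b) and (4) give $h(\mathbf L|\mathbf P_i)\le n(C(J_j)+d)$.

Also $h(\mathbf L|W_i,\mathbf P_i)=h(\mathbf J_j)$, so $I(W_i;\mathbf L|\mathbf P_i)\le n(s_i+d)$. Adding (13) gives
$$H(W_i|\mathbf P_i)\le n(c_i+s_i+2d).$$

**(v) The bound $k_i+t_i$, for $(0,0)$.** The array $A_i^pY_i-\mathbf P_i$ is $A_i^p(H_{ji}^*X_j+G_i^*U_j+Z_i)$ minus a virtual noise. It has $\operatorname{Cov}\preceq3I$. By Lemma 1(b) and (4),
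$$h(Y_i|\mathbf P_i)\le n\big(k_i+C(H_{ji})+d\log3\big).$$
Next, $(Y_i,W_i,Y_j^{\ell-1})$ determines column $\ell$ of $X_i,U_1,U_2$, and hence of $H_{ji}^*X_j+Z_i$. Lemma 1(a,c) and (3) give $h(Y_j|Y_i,W_i)\le n(m_j-C(H_{ji}))$. Subtracting this from (11) gives $h(Y_i|W_i)\ge n(C(H_{ji})-t_i)$. Therefore
$$H(W_i|\mathbf P_i)\le h(Y_i|\mathbf P_i)-h(Y_i|W_i)\le n(k_i+t_i+d\log3).$$

This proves (12). Passing to a convergent subsequence proves part 3. ∎

## 7. Destination cooperation: achievability

The precoders of Section 5 now become receive filters, and the random labels become reductions modulo random lattices. These reductions are additive, so a destination can help cancel interference without decoding it.

### 7.1 A lemma on random lattices

We use Siegel's mean value theorem [16]. In real dimension at least 2, for every $V>0$ there is a random lattice $\Lambda$ of covolume $V$ such that
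$$\mathbb E\sum_{x\in\Lambda\setminus\{0\}}g(x)=V^{-1}\int g$$
for all nonnegative Borel functions $g$. Call it a Siegel lattice.

**Lemma 3.** Let $\Gamma$ have $n$ i.i.d. columns with a fixed nondegenerate Gaussian law. Split its rows into groups $\Gamma_1,\dots,\Gamma_r$, and put $n\eta_{\mathcal I}=h(\Gamma_{\mathcal I})$. Form $\bar\Gamma$ by reducing some of the groups $\Gamma_a$ modulo independent Siegel lattices of covolumes $2^{n\rho_a}$, where $\rho_a\in\mathbb R$. Write $\Lambda$ for these lattices.

(a) With the minimum over sets $\mathcal I$ that contain all unreduced groups,
$$h(\bar\Gamma|\Lambda)\ge n\min_{\mathcal I}\Big(\eta_{\mathcal I}+\sum_{a\notin\mathcal I}\rho_a\Big)-o(n).$$

(b) Suppose all groups are reduced, and $\sum_{a\in\mathcal I}\rho_a<\eta_{\mathcal I}$ for every nonempty $\mathcal I$. Then the total variation distance between the law of $\bar\Gamma$ given $\Lambda$ and the uniform law tends to zero in expectation.

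*Proof.* Let $p$ be the density of $\Gamma$ and $p_{\mathcal I}$ its marginals, with $p_\emptyset=1$. The density of $\bar\Gamma$ at the image of $y$ is $\sum_xp(y+x)$, summed over the product lattice. Sort the terms by the set $\mathcal I$ of groups in which $x$ vanishes. By Siegel's theorem the mean of this sum is $\sum_{\mathcal I}2^{-M_{\mathcal I}(y)}$, where
$$M_{\mathcal I}(y)=-\log p_{\mathcal I}(y_{\mathcal I})+n\sum_{a\notin\mathcal I}\rho_a .$$
Jensen's inequality gives
$$h(\bar\Gamma|\Lambda)\ge-\mathbb E\log\sum_{\mathcal I}2^{-M_{\mathcal I}(\Gamma)}\ge\mathbb E\min_{\mathcal I}M_{\mathcal I}(\Gamma)-r. \tag{14}$$
Each $M_{\mathcal I}(\Gamma)$ has variance $O(n)$, which proves (a).

For (b), put $L_{\mathcal I}=\log p_{\mathcal I}(\Gamma_{\mathcal I})+n\sum_{a\in\mathcal I}\rho_a$. By the first inequality in (14), the expected relative entropy from the uniform law is at most
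$$\sum_{\mathcal I\ne\emptyset}\mathbb E\log(1+2^{L_{\mathcal I}}).$$
Each $L_{\mathcal I}$ has mean $-\mu n$ for some $\mu>0$, and fourth central moment $O(n^2)$. Hence $\Pr(L_{\mathcal I}>-\mu n/2)\to0$ and $\mathbb E L_{\mathcal I}^+=O(1/n)$. Since $\log(1+2^L)\le1+L^+$, every summand tends to zero. Pinsker's inequality finishes the proof. ∎

### 7.2 The scheme

Fix $0<\theta<1/d$ and $\epsilon>0$. Apply Lemma 2 with $\tau=d\log(1/\theta)$. Draw independent Siegel lattices
$$\Lambda_i^u,\ \Lambda_i^v\subset\mathbb C^{2d\times n},\qquad \Lambda_i^s\subset\mathbb C^{d\times n}$$
of covolumes $2^{n(u_i-\epsilon)}$, $2^{n(v_i-\epsilon)}$ and $2^{n\sigma_i}$, respectively. Write $\Lambda$ for all six.

We first define a joint distribution on a *frame* of $B+1$ blocks of length $n$, and then code over many frames. The inputs $X_i(1),\dots,X_i(B)$ have i.i.d. $\mathcal{CN}(0,\theta)$ entries. Set $X_i(B+1)=0$ and $U_i(1)=0$. Plain symbols refer to a block $b\le B$, and a superscript $+$ refers to block $b+1$.

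**Relaying.** Destination $i$ knows
$$\Theta_i=E_iY_i-E_jG_j^*U_i .$$
These satisfy $\Theta_1+\Theta_2=Y^0$.

Consider a *reference law* under which $U$ has i.i.d. $\mathcal{CN}(0,\theta)$ entries and $N',N''$ are independent standard arrays. Put
$$\Xi_i=(E_iG_i^*U+N',\ E_iK_i^*U+N'')\bmod(\Lambda_i^u\times\Lambda_i^v).$$
Before reduction, the first component and the pair each have entropy at least $n(c_i-\tau)^+$. The second component has entropy at least $n(k_i-\tau)^+$. By (5) and Lemma 3(b), $\Xi_i$ is asymptotically uniform.

For each $i$ and $b$, draw an independent uniform dither $(\Delta_i^u,\Delta_i^v)$ on this torus. After block $b$, destination $j$ samples $(U,N',N'')$ from the reference law conditioned on
$$\Xi_i=(\Theta_j+\Delta_i^u,\ A_i^v\Theta_j+\Delta_i^v). \tag{15}$$
It sends $U_j^+=U$ if $\|U\|^2\le n$, and sends zero otherwise. This rule is causal and meets the power constraint.

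Condition on $\Lambda$, all source inputs, all channel noises and all earlier samples. The right side of (15) is still uniform, because its dither is new. So, given $\Lambda$, the $2B$ sampled triples are independent of one another, of the source inputs and of the channel noises. Each has a law whose total variation distance from the reference law equals that of $\Xi_i$ from uniform. We conclude:

> **(R)** Up to total variation $o(1)$, the sampled triples are independent copies of the reference law, independent of the source inputs and channel noises. In particular, with probability $1-o(1)$ no relay block is replaced by zero.

**Signatures.** For each block $b\le B$, define the following noisy functions of $X_i$. Every occurrence of $N$ is a new independent standard array.
$$\begin{aligned}
O_i^u&=H_i^*X_i+E_iH_{ii}^*X_i^++N&&\bmod\Lambda_i^u,\\
O_i^v&=V_i^*X_i+E_iA_i^kH_{ii}^*X_i^++N&&\bmod\Lambda_i^v,\\
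O_i^s&=S_i^*X_i+N&&\bmod\Lambda_i^s,\\
O_i^p&=P_i^*X_i+N,\\
D_i^u&=H_i^*X_i+E_jH_{ij}^*X_i^++N&&\bmod\Lambda_j^u,\\
D_i^s&=J_i^*X_i+N&&\bmod\Lambda_j^s.
\end{aligned}$$
Here $O_i$ is what destination $i$ will estimate. The variable $D_i$ describes the interference that user $i$ causes, and it will be fixed in advance.

Let $Q$ consist of $\Lambda$, the dithers, the relays' sampling seeds, and $D_1,D_2$ for all blocks. Given $Q$, the two sources' frame inputs are independent.

Regard a frame as one use of a memoryless interference channel with time-sharing variable $Q$. Treating interference as noise [20] achieves $I(X_i;Y_i|Q)$ bits per frame for both users simultaneously, where $X_i,Y_i$ now denote whole frames. Explicitly, draw an i.i.d. sequence of $Q$'s known to all nodes, draw codewords conditionally i.i.d. given it, and decode by thresholding the information density. Codewords exceeding the power constraint have vanishing probability, since $\theta d<1$, and are replaced by zero. Fixing a good realization gives a deterministic code.

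### 7.3 The rate

For any estimate $\hat O_i$ computed from $(Y_i,Q)$, data processing gives
$$I(X_i;Y_i|Q)\ge I(O_i;\hat O_i|Q)\ge h(O_i|D_i,\Lambda)-h(\hat O_i-O_i|\Lambda). \tag{16}$$
Here all variables cover the whole frame. We used that, given $\Lambda$, the parts of $Q$ other than $D_i$ are independent of $(O_i,D_i)$.

**First term of (16).** Expand $h(O_i,D_i|\Lambda)$ by the chain rule, from block $B$ down to block 1. In each term, condition also on all later inputs $X_i$. The contributions of $X_i^+$ then become known translations.

Lemma 3(a) now applies to six groups, with matrices $H_i,V_i,S_i,P_i,H_i,J_i$. Only the $P_i$ group is unreduced. For each set $\mathcal I$, the value $\eta_{\mathcal I}$ is at least $C(\text{matrices in }\mathcal I)-\tau$.

If $\mathcal I$ contains an $H_i$ group, the expression in Lemma 3(a) is at least $m_i-\tau-3\epsilon$. Otherwise, let $\alpha,\beta,\gamma$ indicate whether $\mathcal I$ contains the $V_i,S_i,J_i$ groups. The expression is then at least
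$$f_i(\alpha,\beta,\gamma)-\tau+u_i+u_j+(1-\alpha)v_i+(1-\beta)\sigma_i+(1-\gamma)\sigma_j-3\epsilon .$$
By (6) and (7), in both cases it is at least $R_i+u_j+\sigma_j-2\tau-3\epsilon$.

The volumes of the tori give $h(D_i|\Lambda)\le nB(u_j+\sigma_j)$. Hence
$$h(O_i|D_i,\Lambda)\ge nB(R_i-2\tau-3\epsilon)-o(n). \tag{17}$$

**Second term of (16).** In each block, destination $i$ computes the following, modulo the corresponding lattices:
$$\begin{aligned}
\hat O_i^u&=\Theta_i+E_iY_i^+-\Delta_i^u-D_j^u,&\qquad \hat O_i^s&=A_i^sY_i-D_j^s,\\
\hat O_i^v&=A_i^v\Theta_i+E_iA_i^kY_i^+-\Delta_i^v,&\hat O_i^p&=A_i^pY_i .
\end{aligned}$$
Substitute the channel equation, (15), and $\Theta_1+\Theta_2=Y^0$. The four components of $\hat O_i-O_i$ have the representatives
$$\begin{aligned}
u:&\quad Z+E_iZ_i^+-N'-N-N,\\
v:&\quad A_i^v(H_j^*X_j+Z)+E_iA_i^k(H_{ji}^*X_j^++Z_i^+)-N''-N,\\
s:&\quad A_i^s(G_i^*U_j+Z_i)-N-N,\\
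p:&\quad A_i^p(H_{ji}^*X_j+G_i^*U_j+Z_i)-N .
\end{aligned}$$
The $N$'s are distinct signature noises, independent of the other terms. The first two formulas hold unless the relay block was replaced by zero. The last two always hold.

The relay input $U_j$ depends only on earlier blocks, so it is independent of the current $X_j$ and $Z_i$. The $s$ and $p$ errors therefore have $\operatorname{Cov}\preceq3I$ and $\operatorname{Cov}\preceq2I$. Reduction modulo a lattice does not increase differential entropy. Their entropies given $\Lambda$ are thus at most $nd\log3$ and $nd$.

Under independent reference laws, the $u$ and $v$ representatives have i.i.d. Gaussian columns of mean squared norm at most $9d$ and $7d$. By (R), with probability $1-o(1)$ the actual errors have representatives of squared norm at most $5\cdot2dn$ and $4\cdot2dn$.

In our normalization, a ball of squared radius $\kappa q$ in $\mathbb C^q$ has volume $(\kappa q/e)^q/q!\le\kappa^q$. Outside the high-probability event, the errors still lie in tori of volume $2^{O(n)}$. Conditioning on the indicator of that event costs at most one bit. So the two entropies given $\Lambda$ are at most $2dn\log5+o(n)$ and $2dn\log4+o(n)$.

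Since $5^2\cdot4^2\cdot3\cdot2=2400$, summing over components and blocks gives
$$h(\hat O_i-O_i|\Lambda)\le nBd\log2400+o(n). \tag{18}$$

Insert (17) and (18) into (16), and divide by the frame length $n(B+1)$. Let $n\to\infty$, and then let $B\to\infty$, $\epsilon\to0$ and $\theta\to1/d$. Both users simultaneously achieve $(R_i-d\log(2400d^2))^+$. This proves part 4 and completes the proof of the Theorem. ∎

## 8. Scope

The theorem allows arbitrary matrices. It therefore covers rank-deficient channels, unequal or one-way cooperation links, and out-of-band Gaussian cooperation links modelled by extra antennas. It assumes full-duplex nodes and independent noises, as in [3,4]. It does not treat simultaneous source and destination cooperation. In some special regimes, such as those of [6,7], the earlier constants remain smaller.
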